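\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\D}{\mathcal D}
\newcommand{\Om}{\Omega}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\ee}{\mathbf e}
\newcommand{\spd}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Inverse curvature flows with arbitrary initial data]{Inverse curvature flows with arbitrary initial data: singularities and eventual roundness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the flows $\dot x=F^{-p}\nu$, $p>0$, in Euclidean space for curvature functions defined on general cones. The generalized flow of every bounded open set becomes smooth and converges, after rescaling, to the unit sphere; no concavity of $F$ is needed. For $p>1$ and concave $F$ we give conditions, free of curvature pinching, under which no singularity occurs on the way. Some condition is necessary: if $p>1$, star-shaped hypersurfaces can become singular for every cone other than the positive one, and for the mean curvature even strictly convex hypersurfaces can.
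\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the expanding flow
\begin{equation}\label{flow}
\dot x=F^{-p}\nu,\qquad 0<p<\infty,
\end{equation}
of closed hypersurfaces in $\R^{n+1}$, $n\ge2$. Throughout, $\Gamma\subset\R^n$ is an open, convex, symmetric cone which contains the positive cone $\Gamma_+$. The function $F\in C^\infty(\Gamma)\cap C^0(\bar\Gamma)$ is symmetric, homogeneous of degree one, and satisfies
\[
F>0,\ \ \frac{\partial F}{\partial\ka_i}>0\ \text{ in }\Gamma,\qquad F=0\ \text{ on }\partial\Gamma,\qquad F(1,\dots,1)=1.
\]
Concavity is assumed only where it is stated. A hypersurface is \emph{admissible} if its principal curvatures lie in $\Gamma$. The radius of a spherical solution obeys $\dot\Theta=\Theta^p$, so it becomes infinite in finite time precisely when $p>1$.

For concave $F$ and $p=1$, Gerhardt \cite{G90} and Urbas \cite{U} showed that admissible star-shaped hypersurfaces expand to infinity and become round. Gerhardt \cite{G14} extended this to $p<1$. For $p>1$, after work of Schn\"urer \cite{Sch} and Li \cite{Li} on surfaces, he reached the same conclusion under the additional assumption $\Gamma=\Gamma_+$. This forces the hypersurfaces to be convex and excludes the mean curvature $H$. Kr\"oner and Scheuer \cite{KS} removed the assumptions on the cone and the concavity, provided the initial principal curvatures are sufficiently pinched. They also showed that the flow by $H^{-p}$, $p>1$, can destroy convexity. To our knowledge it has remained open whether, for $p>1$ and a general cone, all star-shaped or at least all convex hypersurfaces expand smoothly to infinity.

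We shall see that they do not. Nevertheless, the conclusion of \cite{G14} holds for \emph{all} initial data once the flow is continued through its singularities. The continuation, called the \emph{generalized flow}, is obtained by imposing a speed limit on the level set flow and letting this limit tend to infinity; see Section~\ref{S2}.

\begin{thm}\label{A}
Let $0<p<\infty$, let $\Om_0\subset B_R(0)$ be a nonempty open set, and let $\Om_t$ be its generalized flow. There is a positive solution $\Theta$ of $\dot\Theta=\Theta^p$, with maximal interval of existence $[0,T^*)$, such that the following holds.
\begin{enumerate}
\item[(i)] $B_{\Theta(t)-2R}(0)\subset\Om_t\subset B_{\Theta(t)+2R}(0)$ for $0\le t<T^*$.
\item[(ii)] As soon as $\Theta(t)\ge C_0R$, where $C_0=C_0(n,p,F)$, the boundaries $M_t=\partial\Om_t$ are smooth, strictly convex, and solve \eqref{flow}.
\item[(iii)] There is a point $Q$ such that, for $t$ near $T^*$, the radial function $u_Q$ of $M_t$ with respect to $Q$ satisfies
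\[
\|u_Q(t,\cdot)-\Theta(t)\|_{C^m(\Sp^n)}\le c_m\,\Theta(t)^{-p(n+2)/n}\qquad\forall\,m\in\mathbb N.
\]
\end{enumerate}
If $\partial\Om_0$ is smooth and admissible, the generalized flow agrees with the classical one as long as the latter exists and is embedded.
\end{thm}

Chow and Gulliver \cite{CG} proved Lipschitz bounds for level set flows by Aleksandrov reflection, and deduced asymptotic roundness in the Lipschitz sense for extended viscosity solutions of the inverse mean curvature flow. Our construction and first estimates follow their ideas. Eventual smoothness is known for the variational weak solutions of the inverse mean curvature flow \cite{HI} and of its anisotropic version \cite{GWZ}. For general speeds in hyperbolic space it is raised as a conjecture in \cite{BEM}. We obtain it in Euclidean space by combining reflection with Wang's parabolic version \cite{W} of Savin's small perturbation theorem \cite{Sa}. An estimate of the Hausdorff distance to a spherical solution, with exponent $p/2$, is due to Scheuer \cite{Sc}; see also \cite{KS}. The exponent in (iii) is the decay rate of the second spherical harmonics in the linearized equation.

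Call a closed, connected, embedded, admissible hypersurface $M_0=\partial\Om_0$ \emph{global} if its classical solution exists and is embedded on all of $[0,T^*)$. Theorem~\ref{A} then describes the classical solution.

\begin{thm}\label{B}
Let $p>1$ and let $F$ be concave. Then $M_0$ is global if and only if its classical solution exists and stays embedded until it encloses a closed ball containing $M_0$. This is the case in each of the following situations.
\begin{enumerate}
\item[(a)] $M_0$ is star-shaped and, with $r=\min_{M_0}|x|$, $R=\max_{M_0}|x|$, $d=\min_{M_0}\spd x\nu>0$ and $\rho=\sqrt{R^2-d^2}$,
\begin{equation}\label{cond}
r^{1-p}-\rho^{1-p}<\min_{M_0}F^p\spd x\nu .
\end{equation}
\item[(b)] $M_0$ is strictly convex and symmetric in the $n+1$ coordinate hyperplanes.
\item[(c)] $\Gamma=\Gamma_+$.
\end{enumerate}
\end{thm}

Case (c) is Gerhardt's theorem. Condition \eqref{cond} holds for any given admissible star-shaped hypersurface when $p$ is close to $1$. It holds for all $p$ and $F$ if $R^2\le r^2+d^2$, in particular for every admissible convex hypersurface lying between concentric spheres of radii $r$ and $\sqrt2\,r$. Case (b) includes ellipsoids of arbitrary eccentricity. For the inverse mean curvature flow, a waiting time criterion of a similar kind was found by Harvie \cite{Ha}.

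The next two theorems show that singularities do occur. We write $x=(y,z)\in\R^n\times\R$.

\begin{thm}\label{C}
Let $p>1$ and $\Gamma\ne\Gamma_+$. If $\ep>0$ is small and $\eta>0$ is small in terms of $\ep$, then the hypersurface
\begin{equation}\label{ex}
|y|^2=1+\ep^2z^2-\eta z^4
\end{equation}
is admissible and star-shaped, but not global.
\end{thm}

Hence, for concave $F$, all admissible star-shaped hypersurfaces are global \emph{if and only if} $p\le1$ or $\Gamma=\Gamma_+$. The dichotomy between the two theorems of \cite{G14} is therefore unavoidable.

Let $\ee_k=(1,\dots,1,0,\dots,0)\in\R^n$, with $k$ entries equal to $1$.

\begin{thm}\label{D}
Let $p>1$. Suppose that, for some $1\le k<n$, we have $\ee_k\in\Gamma$ and
\[
p>p_k:=2k-1+\frac{k^2}{F(\ee_k)}\,\frac{\partial^2F}{\partial\ka_1^2}(\ee_k).
\]
Then there is a smooth, strictly convex hypersurface which is not global.
\end{thm}

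In both theorems the classical solution remains embedded and bounded up to its singular time, and $\inf F=0$ on its interval of existence if $F$ is concave.

Since $p_1=1$, Theorem~\ref{D} covers \emph{every} $p>1$ for the mean curvature in all dimensions, and for every $F$ with $\Gamma\ne\Gamma_+$ when $n=2$. In terms of the elementary symmetric polynomials $H_k$, $k<n$, one finds $p_k=1$ for $H_k/H_{k-1}$ and $p_k=k$ for $H_k^{1/k}$. For any concave $F$ with $\Gamma\ne\Gamma_+$ it suffices that $p>2n-3$. We do not decide whether all strictly convex hypersurfaces are global in the remaining range, for instance for $H_k^{1/k}$ with $2\le k<n$ and $1<p\le k$.

\section{Definitions and conventions}\label{S2}

The normal $\nu$ points outward, and the second fundamental form $h_{ij}$ of a sphere is positive. We put $F=0$ outside $\Gamma$ and $0^{-p}=\infty$. Since $\Gamma+\bar\Gamma_+\subset\Gamma$, the extended function is continuous and nondecreasing on $\R^n$. By convexity and symmetry of $\Gamma$, admissible hypersurfaces have $H>0$.

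Along a classical solution let
\[
S=F^{-p},\qquad \bar u=\spd x\nu,\qquad a^{ij}=pF^{-p-1}F^{ij},\qquad A=a^{ij}h_{ik}h^k_j,
\]
and $\D=\partial_t-a^{ij}\nabla_i\nabla_j$. With $\Phi=-F^{-p}$, the standard evolution equations \cite{G06,G14} read
\begin{align}
\D S&=AS,\label{eS}\\
\D\bar u&=A\bar u-(p-1)S,\label{eu}\\
\D|x|^2&=2(p+1)S\bar u-2a^{ij}g_{ij},\label{ex2}\\
\D h^i_j&=Ah^i_j-(p+1)Sh^i_kh^k_j+\Phi^{kl,rs}\nabla_jh_{kl}\nabla^ih_{rs}.\label{eh}
\end{align}
A solution of $\D J=AJ$ will be called a \emph{Jacobi field}. The symmetries of the flow produce the Jacobi fields
\begin{equation}\label{jac}
S,\qquad \nu^\alpha,\qquad x^\alpha\nu^\beta-x^\beta\nu^\alpha,\qquad \bar u+(p-1)tS,
\end{equation}
where Greek indices denote Cartesian components. The last one is the analogue of a quantity used by Smoczyk \cite{Sm} for the mean curvature flow.

We now define the generalized flow. For $N\in\mathbb N$ let $V_N=\min\{F^{-p},N\}$ and consider
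\begin{equation}\label{ls}
w_t=|Dw|\,V_N(\ka[w]),
\end{equation}
where $\ka[w]$ are the principal curvatures of the level sets with respect to $-Dw/|Dw|$. This equation is geometric and degenerate parabolic. As $V_N$ is bounded, its right-hand side extends continuously by $0$ to $Dw=0$. The level set theory \cite{CGG,Gi} therefore provides the following facts.
\begin{itemize}
\item Upper semicontinuous subsolutions and lower semicontinuous supersolutions satisfy the comparison principle on bounded cylinders.
\item For a bounded open set $\Om_0$ there is a unique continuous viscosity solution $w^N\ge0$, with bounded support for bounded times, whose initial value is $\dist(\cdot,\R^{n+1}\setminus\Om_0)$. The evolution $\Om_t^N=\{w^N(t,\cdot)>0\}$ preserves inclusions and has the semigroup property.
\item The characteristic function of $\{w^N>0\}$ is a supersolution, and its upper semicontinuous envelope is a subsolution.
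\end{itemize}
Since $0\le V_N\le N$ and $V_N\le V_{N+1}$, comparison gives
\begin{equation}\label{speed}
\Om^N_t\subset\Om^N_{t+h}\subset\Om^N_t+B_{Nh}(0),\qquad \Om^N_t\subset\Om^{N+1}_t\qquad(h>0).
\end{equation}
The \emph{generalized flow} of $\Om_0$ is
\[
\Om_t=\bigcup_N\Om^N_t .
\]
Increasing limits of supersolutions are supersolutions. Thus this is the smallest open evolution containing $\Om_0$ whose characteristic function is a supersolution of \eqref{ls} for every $N$.

\begin{lem}\label{cons}
If $\hat M_t=\partial\hat\Om_t$, $0\le t\le t_1$, is an embedded classical solution of \eqref{flow} with $\hat\Om_0=\Om_0$, then $\Om_t=\hat\Om_t$ on $[0,t_1]$.
\end{lem}

\begin{proof}
Let $N\ge\max S$. The characteristic functions of $\hat\Om_t$ and of its closure are a supersolution and a subsolution of \eqref{ls}, respectively. The first fact gives $\Om^N_t\subset\hat\Om_t$. Interior balls expand, so $\bar\Om_0\subset\Om^N_\ep$ for every $\ep>0$. The second fact now gives $\hat\Om_{t-\ep}\subset\Om_t^N$, and we let $\ep\to0$.
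\end{proof}

Under \eqref{ls} balls expand by $\dot r=\min\{r^p,N\}$, and any compact subset of $\Om_t$ lies in $\Om^N_t$ for large $N$. Hence the generalized flow can be compared with spherical solutions of \eqref{flow}, from the inside and from the outside.

\section{First estimates}

Let $P$ be an open half-space and let $x^*$ be the mirror image of $x$ in $\partial P$. We say that $P$ is \emph{reflecting} for $\Om$ if $x^*\in\Om$ whenever $x\in\Om\cap P$. This is trivially so if $\Om\cap P=\emptyset$. The following is the reflection principle of \cite{CG}.

\begin{lem}\label{refl}
If $P$ is reflecting for $\Om_0$, then it is reflecting for all $\Om^N_t$ and $\Om_t$.
\end{lem}

\begin{proof}
Let $x\in P$ and $B_s(x)\subset\Om_0$. A point $q\in B_s(x^*)$ either lies in $\bar P$, and then in $B_s(x)$, or satisfies $q^*\in B_s(x)\cap P$. In both cases $q\in\Om_0$. Hence $w^N(0,x)\le w^N(0,x^*)$ in $P$. Both $w^N(t,x)$ and $w^N(t,x^*)$ solve \eqref{ls}, and they agree on $\partial P$ and for large $|x|$. By comparison the inequality persists.
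\end{proof}

Adapting a term of Feldman and Kim \cite{FK}, we say that $\Om$ has \emph{$\rho$-reflection} if all half-spaces $\{\spd xe>s\}$ with $|e|=1$ and $s\ge\rho$ are reflecting. Every subset of $B_R(0)$ has $R$-reflection.

\begin{lem}\label{geo}
Let $\Om$ be a bounded open set with $\rho$-reflection.
\begin{enumerate}
\item[(i)] If $x\in\Om$ and $|\tilde x|\le|x|-2\rho$, then $\tilde x\in\Om$.
\item[(ii)] If $\rho>0$ and $B_{3\rho}(0)\subset\Om$, then $\Om=\{r\xi:\xi\in\Sp^n,\ 0\le r<u(\xi)\}$, where $u(\tilde\xi)\ge(1-2|\xi-\tilde\xi|)u(\xi)$.
\item[(iii)] If $\partial\Om$ is smooth, then $\spd x\nu\ge\sqrt{|x|^2-\rho^2}$ at all boundary points with $|x|>\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
Reflecting in the bisector of $x$ and $\tilde x$, we see that
\begin{equation}\label{bis}
x\in\Om,\quad |x|^2-|\tilde x|^2\ge2\rho|x-\tilde x|\quad\Longrightarrow\quad\tilde x\in\Om.
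\end{equation}
This proves (i).

For (ii) let $x=r\xi\in\Om$ with $r\ge3\rho$, and let $\tilde x=\tilde r\tilde\xi$ with $0\le\tilde r\le(1-2|\xi-\tilde\xi|)r$. Then $|x-\tilde x|\le\frac32(r-\tilde r)$ and $r^2-\tilde r^2\ge3\rho(r-\tilde r)$, so \eqref{bis} applies.

For (iii) let $|e|=1$ and $\spd xe>\rho$. Then $x-se\in\bar\Om$ for small $s>0$, whence $\spd\nu e\ge0$. These vectors $e$ fill a cap of angular radius $\arccos(\rho/|x|)$ around $x/|x|$. So the angle between $\nu$ and $x$ is at most $\arcsin(\rho/|x|)$.
\end{proof}

The next lemma is a variant, with a better constant, of a criterion used in \cite{FK,KK}.

\begin{lem}\label{init}
If $M_0=\partial\Om_0$ is star-shaped with $\spd x\nu\ge d>0$ and $|x|\le R$, then $\Om_0$ has $\rho$-reflection for $\rho=\sqrt{R^2-d^2}$.
\end{lem}

\begin{proof}
The set $\Om_0$ contains $B_d(0)$ and is star-shaped about each point of this ball. Let $x\in\Om_0$ and $\spd xe>s\ge\rho$. Then $x_0=x-\spd xee\in B_d(0)$. If $\spd xe\le2s$, then $x^*$ lies on the segment from $x_0$ to $x$. Otherwise
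\[
|x^*|^2=|x|^2-4s(\spd xe-s)<R^2-4s^2\le d^2.
\]
In both cases $x^*\in\Om_0$.
\end{proof}

We can now identify the scale factor.

\begin{lem}\label{scale}
Let $\emptyset\ne\Om_0\subset B_R(0)$ be open. There is a solution $\Theta$ of $\dot\Theta=\Theta^p$ with $0<\Theta(0)\le R$ for which Theorem~\ref{A}\,(i) holds. On each compact subinterval of $[0,T^*)$ we also have, for all large $N$,
\begin{equation}\label{closeN}
B_{\Theta(t)-3R}(0)\subset\Om^N_t\subset B_{\Theta(t)+2R}(0).
\end{equation}
\end{lem}

\begin{proof}
Let $r_+(t)=\sup_{\Om_t}|x|$ and $r_-(t)=\inf_{\R^{n+1}\setminus\Om_t}|x|$, and define $r^N_\pm$ in the same way from $\Om_t^N$. Lemmata~\ref{refl} and~\ref{geo} give $r_-\ge r_+-2R$ and $r_-^N\ge r_+^N-2R$.

Put $T^*=\sup\{t:r_+(t)<\infty\}$ and $\vartheta(r)=\int_1^rs^{-p}\,ds$. By comparison with spheres, $\vartheta(r_+)-t$ is nonincreasing on $[0,T^*)$, and $\vartheta(r_-)-t$ is nondecreasing once $r_->0$. Moreover $r_+\to\infty$ as $t\to T^*$. This follows from comparison with outer spheres if $T^*<\infty$, and with a ball $B_\ep(x_0)\subset\Om_0$ if $T^*=\infty$.

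The difference of the two monotone functions is at most $2Rr_-^{-p}$, so they have a common limit $c$. Comparison with $B_\ep(x_0)$ and $B_R(0)$ shows $\vartheta(\ep)\le c\le\vartheta(R)$. Define $\Theta$ by $\vartheta(\Theta(t))=t+c$. Then $r_-\le\Theta\le r_+$, which proves (i) and shows that $[0,T^*)$ is the maximal interval of $\Theta$.

Finally, $r_+$ is nondecreasing while $\vartheta(r_+)-t$ is nonincreasing, so $r_+$ is continuous. The monotone functions $r^N_+$ converge to $r_+$ pointwise, hence locally uniformly. This gives \eqref{closeN}.
\end{proof}

In particular, if $p>1$ and $\Om_t$ contains a ball of radius $r$, then
\begin{equation}\label{ball}
T^*\le t+\frac{r^{1-p}}{p-1}.
\end{equation}
Note also that $\Om_t=\R^{n+1}$ for $t\ge T^*$.

\section{$C^2$-estimates and maximal existence}

In this section $p>1$ and $F$ is concave. Let $[0,T_0)$ be the maximal interval on which the classical solution exists and is embedded. By Lemma~\ref{cons} we have $T_0\le T^*$, with equality exactly when $M_0$ is global. By \eqref{eS},
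\begin{equation}\label{Smin}
S\ge\min_{M_0}S>0.
\end{equation}

\begin{lem}\label{ext}
If $F\ge c>0$ on $[0,T_0)$, then the solution extends past $T_0$ as a smooth flow of immersions.
\end{lem}

\begin{proof}
Since $\Phi$ is concave, \eqref{eS}, \eqref{eh} and the maximum principle show that the maximum of $\ka_{\max}/S$ does not increase. So the principal curvatures are bounded above. As $H>0$ and $F\ge c$, they stay in a compact subset of $\Gamma$. Written for local graphs, the equation is then uniformly parabolic and concave. The estimates of Krylov and Schauder give uniform bounds of all orders, cf.\ \cite[Chapter 2.6]{G06}, and the solution can be continued.
\end{proof}

The lower bound for $F$ in \cite{G14} relies on convexity when $p>1$. The following argument, a modification of Tso's \cite{Tso}, does not.

\begin{lem}\label{star}
If $\bar u\ge c_0>0$ on $[t_0,T_0)$ for some $t_0<T_0$, then $M_0$ is global.
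\end{lem}

\begin{proof}
Suppose $T_0<T^*$. Then $|x|$ is bounded, and we can choose $\ep>0$ such that $\Psi=\bar u-\ep|x|^2\ge c_0/2$ on $[t_0,T_0)$. Concavity and homogeneity give $F^{ij}g_{ij}\ge1$. By \eqref{eu} and \eqref{ex2},
\begin{align*}
\D\Psi-A\Psi&=\ep A|x|^2-(p-1)S-2\ep(p+1)S\bar u+2\ep a^{ij}g_{ij}\\
&\ge S\,(2\ep pF^{-1}-c),
\end{align*}
with a constant $c>0$. At a point where $S/\Psi$ attains a new maximum, \eqref{eS} implies $\D\Psi-A\Psi\le0$, that is, $F\ge2\ep p/c$. Hence $S/\Psi$ is bounded, and so is $S$.

By Lemma~\ref{ext} the solution extends past $T_0$, and $\bar u>0$ for a short additional time. The radial projection onto $\Sp^n$ is then a covering, hence a diffeomorphism, and the hypersurfaces remain embedded. This contradicts the maximality of $T_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
In each case we verify the hypothesis of Lemma~\ref{star}. Suppose first that the embedded solution encloses $\bar B_R(0)\supset M_0$ at some time $t_0$. Then $|x|\ge R'>R$ for $t\ge t_0$, and Lemma~\ref{geo}\,(iii) gives $\bar u\ge\sqrt{R'^2-R^2}$. The converse implication follows from Lemma~\ref{scale}.

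(a) Let $m=\min_{M_0}F^p\bar u$. At a point of $M_0$ nearest to the origin we have $F\le1/r$ and $\bar u=r$, so $m\le r^{1-p}$. By \eqref{cond} there is $t_0>0$ with
\[
r^{1-p}-\rho^{1-p}<(p-1)t_0<m.
\]
The Jacobi field $\bar u+(p-1)tS-mS$ is nonnegative initially and remains so. With \eqref{Smin} we obtain
\[
\bar u\ge(m-(p-1)t_0)\min_{M_0}S>0\qquad\text{for }t\le t_0.
\]
At time $t_0$ the spherical solution starting from $\partial B_r(0)$ has a radius $\rho'>\rho$. Hence Lemmata~\ref{init}, \ref{refl} and~\ref{geo}\,(iii) give $\bar u\ge\sqrt{\rho'^2-\rho^2}$ for $t\ge t_0$.

(b) Fix $\alpha$, and let $M^+$ be the part of the parameter manifold on which $x^\alpha>0$ at $t=0$. By symmetry, $x^\alpha=\nu^\alpha=0$ on $\partial M^+$ for all $t$. Strict convexity and symmetry give $\nu^\alpha\ge cx^\alpha$ on $M^+$ at $t=0$, with $c>0$. So, for large $C$, the Jacobi fields
\[
C\nu^\alpha\pm(x^\alpha\nu^\beta-x^\beta\nu^\alpha)
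\]
are initially nonnegative on $M^+$. They vanish on $\partial M^+$ and therefore stay nonnegative. In particular $\dot x^\alpha=S\nu^\alpha\ge0$, so $x^\alpha>0$ on $M^+$. It follows that $x^\alpha|\nu^\beta|\le(C+|x|)\nu^\alpha$ for every $\beta$, whence $x^\alpha\le\sqrt{n+1}\,(C+|x|)\nu^\alpha$ on $M^+$. Using the symmetry and summing over $\alpha$, we find
\[
\bar u=\sum_\alpha x^\alpha\nu^\alpha\ge\frac{|x|^2}{\sqrt{n+1}\,(C+|x|)}.
\]
The right-hand side has a positive lower bound, because $|x|\ge\min_{M_0}|x|>0$.

(c) The hypersurfaces are convex. If $B_r(0)\subset\Om_0$, then $\bar u\ge r$.
\end{proof}

\section{Convergence of the rescaled flow}

In this section $p>0$ is arbitrary and $F$ need not be concave. We use the following special case of \cite[Theorem 1.1]{W}, in which $Q_r=B_r\times(-r^2,0]\subset\R^n\times\R$.

\begin{thm}[Wang]\label{wang}
Let $G(X,q,z,x,t)$ be continuous and nondecreasing in the symmetric matrix $X$, with $G(0,0,0,x,t)=0$. Assume that on the set
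\[
U_\delta=\{|X|,|q|,|z|<\delta,\ (x,t)\in Q_1\}
\]
the function $G$ is uniformly elliptic and bounded in $C^2$. Let $0<\alpha<1$. Then there are constants $\mu_0,C>0$, depending only on $n,\alpha,\delta$ and the bounds for $G$ on $U_\delta$, with the following property. Every continuous viscosity solution of $\varphi_t=G(D^2\varphi,D\varphi,\varphi,x,t)$ in $Q_1$ with $|\varphi|\le\mu_0$ belongs to the parabolic space $C^{2,\alpha}(Q_{1/2})$, and
\[
\|\varphi\|_{C^2(Q_{1/2})}\le\delta,\qquad\|\varphi\|_{C^{2,\alpha}(Q_{1/2})}\le C.
\]
\end{thm}

It is essential for us that the constants do not depend on $G$ outside $U_\delta$.

\begin{proof}[Proof of Theorem~\ref{A}]
Part (i) and the final assertion are Lemmata~\ref{scale} and~\ref{cons}.

(ii) Use $\tau=\log\Theta$ as time variable. Fix $\tau_0$ with $e^{\tau_0}\ge C_0R$, where $C_0$ is large, and consider $\tau\in[\tau_0-2,\tau_0+1]$. For large $N$, \eqref{closeN}, Lemma~\ref{geo}\,(ii) and \eqref{speed} show that $\partial\Om^N_t$ is the radial graph of a function $u^N$ which is Lipschitz in space and time, with $|u^N-\Theta|\le3R$.

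If a smooth function $\phi(t,\xi)$ touches $u^N$ from below, then $\phi(t,x/|x|)-|x|$ touches the characteristic function of $\{w^N>0\}$ locally from below. If $\phi$ touches $u^N$ from above, then $1+\phi(t,x/|x|)-|x|$ touches the upper envelope of that function locally from above. Hence $u^N$ is a viscosity solution of the equation for radial graphs with normal velocity $V_N$. For $\varphi^N=\log(u^N/\Theta)$ this equation reads
\begin{equation}\label{phiN}
\varphi_\tau=v\min\bigl\{e^{(p-1)\varphi}F(\hat h^i_j)^{-p},\ Ne^{-p\tau-\varphi}\bigr\}-1,
\end{equation}
where
\[
v^2=1+|D\varphi|^2,\qquad\hat h^i_j=v^{-1}\bigl\{\delta^i_j-(\sigma^{ik}-v^{-2}\varphi^i\varphi^k)\varphi_{kj}\bigr\},
\]
and derivatives refer to the round metric $\sigma_{ij}$.

Choose $\delta=\delta(n,p,F)$ so small that $\hat h^i_j$ stays close to the identity on $U_\delta$, in each chart of a fixed finite atlas of $\Sp^n$. For large $N$ the minimum in \eqref{phiN} is attained on $U_\delta$ by its first entry. There the equation becomes
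\begin{equation}\label{phi}
\varphi_\tau=v\,e^{(p-1)\varphi}F(\hat h^i_j)^{-p}-1.
\end{equation}
On $U_\delta$ this equation is smooth and uniformly parabolic, it does not involve $N$ or $\tau$, and it has the solution $\varphi=0$. Moreover $|\varphi^N|\le cRe^{-\tau_0}\le c/C_0$.

If $C_0=C_0(n,p,F)$ is large, Theorem~\ref{wang} applies in every chart. It shows that the $\varphi^N$ are classical solutions of \eqref{phi} on $[\tau_0-1,\tau_0+1]$, with $C^2$-norm at most $\delta$ and with $C^{2,\alpha}$-bounds independent of $N$. The same is true of their increasing limit $\varphi=\log(u/\Theta)$, and $\partial\Om_t$ is the graph of $u$. Schauder theory gives bounds for all derivatives, and $\partial\Om_t$ is strictly convex because $\hat h^i_j$ is close to the identity.

(iii) Since $0$ solves \eqref{phi}, the function $\varphi$ satisfies a homogeneous, linear, uniformly parabolic equation whose coefficients are bounded in every $C^m$. Consequently, for large $\tau$,
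\begin{equation}\label{lin}
\|\varphi(\tau)\|_{C^m}\le c_m\sup_{\tau-1\le\tau'\le\tau}\|\varphi(\tau')\|_{L^2}.
\end{equation}
By (i), $\varphi=O(e^{-\tau})$ in every $C^m$. Expanding \eqref{phi} gives
\begin{equation}\label{expand}
\varphi_\tau=\tfrac pn\Delta\varphi+(p-1)\varphi+O(\|\varphi\|_{C^2}^2).
\end{equation}
On spherical harmonics of degree $0$, $1$ and $\ge2$, the linear part has the eigenvalues $p-1$, $-1$ and at most $-\mu$, respectively, where $\mu=1+p(n+2)/n$. Let $\varphi_0,\varphi_1,\varphi_2$ be the corresponding three projections of $\varphi$.

By \eqref{expand}, $(e^\tau\varphi_1)_\tau=O(e^{-\tau})$. Thus $e^\tau\varphi_1\to\spd Q\xi$ for some $Q\in\R^{n+1}$. We have $e^\tau\varphi=u-\Theta+o(1)$ and $u_Q=u-\spd Q\xi+o(1)$. After moving the origin to $Q$, relations \eqref{lin} and \eqref{expand} remain valid, $\varphi=O(e^{-\tau})$, and in addition $e^\tau\varphi_1\to0$.

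Suppose that $\varphi=O(e^{-\beta\tau})$ in every $C^m$ for some $\beta\ge1$. Both $e^{(1-p)\tau}\varphi_0$ and $e^\tau\varphi_1$ tend to zero. Integrating \eqref{expand} from $\tau=\infty$ therefore gives $\varphi_0,\varphi_1=O(e^{-2\beta\tau})$. Integrating forward gives $\|\varphi_2\|_{L^2}=O(e^{-\min\{2\beta,\mu\}\tau})$, with an extra factor $\tau$ if $2\beta=\mu$. By \eqref{lin} the improved rate holds in every $C^m$. After finitely many steps we reach $\varphi=O(e^{-\mu\tau})$. As $u_Q-\Theta=\Theta(e^\varphi-1)$, this is (iii).
\end{proof}

\section{Formation of singularities}

From now on $p>1$ and $\Gamma\ne\Gamma_+$. Then $\Gamma$ contains a vector with a nonpositive entry, so $\ee_{n-1}\in\Gamma$. Hence
\[
(1,\dots,1,-\mu)\in\Gamma\qquad\text{for some }0<\mu\le1.
\]

Call a smooth moving hypersurface \emph{fast} if its outward normal velocity is greater than $F^{-p}$, and \emph{slow} if it is smaller. Comparing curvatures and velocities at a point of first contact shows the following. A classical solution cannot be touched for the first time from outside at an interior point of a fast hypersurface, nor from inside at an interior point of a slow one.

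The examples rest on the fact that a global solution cannot thicken a thin symmetric neck quickly, whatever happens far away.

\begin{lem}\label{neck}
For every $b_0>0$ there are $\ell,\delta>0$, depending only on $b_0,n,p,F$, with the following property. Let $M_0$ be global, and assume that for all $t$
\begin{equation}\label{sym}
(y,z)\in\bar\Om_t,\quad|\tilde y|\le|y|-b_0\quad\Longrightarrow\quad(\tilde y,z),\,(\tilde y,-z)\in\bar\Om_t.
\end{equation}
If $|y|<b_0$ on $\bar\Om_{t_1}\cap\{|z|\le\ell\}$, then $T^*\ge t_1+\delta$.
\end{lem}

\begin{proof}
Let $b(z)$ solve
\[
bb''=\mu(1+b'^2),\qquad b(0)=b_0,\quad b'(0)=0.
\]
Then $1+b'^2=(b/b_0)^{2\mu}$. So $b$ is defined on $\R$, is even and convex, and $b'\to\infty$ as $z\to\infty$. Choose $\ell\ge b_0$ with $b(\ell)\ge(2n+2)\ell$.

The principal curvatures of $\{|y|=b(z)\}$ are a positive multiple of $(1,\dots,1,-\mu)$. Hence there is $0<s_0\le\ell$ such that the hypersurfaces $\{|y|=b(z)+s,\ |z|\le\ell\}$ are admissible for $0\le s\le s_0$. With $s(t)=s_0(t-t_1)/\delta$ and $\delta$ small they are fast. We claim that
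\begin{equation}\label{inside}
|y|<b(z)+s(t)\qquad\text{on }\bar\Om_t\cap\{|z|\le\ell\}
\end{equation}
for $t_1\le t<\min\{t_1+\delta,T^*\}$. Since $\Om_t$ exhausts $\R^{n+1}$ as $t\to T^*$, this will prove the lemma.

Let $t$ be the first time at which \eqref{inside} fails. The weak inequality still holds for $|z|<\ell$, and equality is impossible there because the barrier is fast. So $\bar\Om_t$ contains a point with $|z|=\ell$ and $|y|\ge(2n+2)\ell$. By \eqref{sym}, $\bar\Om_t$ contains both end discs of the solid
\[
D=\{|y|\le r(z),\ |z|\le\ell\},\qquad r(z)=2n\ell+\frac{z^2}{2\ell}.
\]
The lateral boundary of $D$ has negative mean curvature, since
\[
\frac{r''}{1+r'^2}\ge\frac1{2\ell}>\frac{n-1}r.
\]

Because $M_0$ is global, there is a first time $t'\in[t,T^*)$ with $D\subset\bar\Om_{t'}$. If $t'>t$, then $M_{t'}$ touches $D$ from outside at an interior point of the lateral boundary. This is impossible, as $M_{t'}$ has $H>0$. Thus $D\subset\bar\Om_t$. At $z=0$ we get $2n\ell\le b_0+s_0\le2\ell$, a contradiction.
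\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $P(z)$ be the right-hand side of \eqref{ex} and $r=\sqrt P$. The zeros of $P$ are simple, so $M_0$ is smooth, and it is strictly convex at its two poles. It is star-shaped because
\[
2P-zP'=2+2\eta z^4>0.
\]
Away from the poles its principal curvatures are a positive multiple of
\[
\Bigl(1,\dots,1,-\frac{rr''}{1+r'^2}\Bigr),\qquad\text{and}\qquad rr''\le\tfrac12P''\le\ep^2.
\]
So $M_0$ is admissible if $\ep^2\le\mu$.

All half-spaces $\{\spd ye>s\}$ with $s\ge0$ are reflecting for $\Om_0$, and $\Om_0$ is even in $z$. By Lemma~\ref{refl}, \eqref{sym} holds with $b_0=2$. Let $\ell,\delta$ be the corresponding constants, and let $\ep\le1/\ell$. If $M_0$ were global, Lemma~\ref{neck} with $t_1=0$ would give $T^*\ge\delta$.

As $\eta\to0$, however, $\Om_0$ increases to $\{|y|^2<1+\ep^2z^2\}$, which contains arbitrarily large balls. By \eqref{ball}, $T^*<\delta$ for small $\eta$.
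\end{proof}

A convex body has no neck. Our convex example is a long rod whose middle cross-section blows up later than the cross-sections at its ends, so that the flow creates a neck. For its construction we multiply $F$ by a constant to achieve $F(\ee_k)=1$. This only changes the unit of time and the constant in \eqref{ball}. Put
\[
f(\ka_1,\dots,\ka_k)=F(\ka_1,\dots,\ka_k,0,\dots,0),\qquad T_1=\frac1{p-1}.
\]
Thus $T_1$ is the blow-up time of the unit cylinder $\Sp^k\times\R^{n-k}$. A smooth family of strictly convex bodies in $\R^{k+1}$ will be called \emph{slowly expanding} if its normal velocity lies strictly between $0$ and $f^{-p}$.

\begin{lem}\label{cross}
Let $p>p_k$. There are $\ep>0$ and a smooth function $Y$ on $\Sp^k$, odd under a reflection $O$, with the following properties. For $|\zeta|\le1$, the function $1+\ep\zeta Y$ is the support function of a convex body $K_\zeta\subset B_2(0)$. Moreover, there is a slowly expanding family $E_t$, $0\le t\le t_2$, such that
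\[
E_0\subset\operatorname{int}K_1,\qquad E_{t_2}\supset\bar B_{r_2}(0),\qquad t_2+\frac{r_2^{1-p}}{p-1}<T_1.
\]
\end{lem}

\begin{proof}
Let $\Theta_1$ solve $\dot\Theta_1=\Theta_1^p$ with $\Theta_1(0)=1$, and put $\tau=\log\Theta_1$. For a function $s$ on $\Sp^k$ write $\mathfrak r[s]=\nabla^2s+sI$, and let $G(\mathfrak r)=f(\mathfrak r^{-1})^{-p}$. The bodies with support functions $\Theta_1s(\tau,\cdot)$ are slowly expanding if $\mathfrak r[s]>0$ and
\begin{equation}\label{sub}
0<s+s_\tau<G(\mathfrak r[s]).
\end{equation}

By orthogonal invariance,
\[
G(I+X)=1+\tfrac pk\tr X+q(X)+O(|X|^3),\qquad q(X)=\alpha(\tr X)^2+\beta\tr(X^2).
\]
Since $\partial_1f(1,\dots,1)=1/k$, we compute
\[
\alpha+\beta=\frac12\frac{d^2}{d\sigma^2}\Big|_{\sigma=0}f\Bigl(\frac1{1+\sigma},1,\dots,1\Bigr)^{-p}=\frac p{2k^2}(p-p_k)>0.
\]
Let $Y=\operatorname{Im}(\xi^1+i\xi^2)^j$. This function is odd in $\xi^2$, and $\Delta Y=-\lambda Y$ with $\lambda=j(j+k-1)$. Bochner's formula gives
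\[
\int_{\Sp^k}q(\mathfrak r[Y])=(\lambda-k)\bigl\{\alpha(\lambda-k)+\beta(\lambda-1)\bigr\}\int_{\Sp^k}Y^2.
\]
Fix $j\ge2$ so large that the mean value $\bar q$ of $q(\mathfrak r[Y])$ is positive.

Let $\mathcal L=\frac pk\Delta+p-1$, so that $\mathcal LY=-\gamma Y$ with $\gamma>0$. Choose $\omega>0$ so small that
\[
w_\infty=\frac{\bar q}{2\gamma+p-1}-\frac\omega{p-1}>0,
\]
and let $W$ solve
\[
W_\tau=\mathcal LW+e^{-2\gamma\tau}q(\mathfrak r[Y])-\omega,\qquad W(0,\cdot)=0.
\]
The source term is a finite sum of spherical harmonics, and $\mathcal L\le-1$ on harmonics of positive degree. Hence the nonconstant modes of $W$ stay bounded. Solving for the constant mode, we find that $e^{-(p-1)\tau}W\to w_\infty$ in $C^2(\Sp^k)$ as $\tau\to\infty$.

Now consider
\[
s=1+\ep e^{-\gamma\tau}Y+\ep^2W,\qquad0\le\tau\le\tau_2,
\]
where $\tau_2$ is defined by $\ep e^{(p-1)\tau_2}=\chi$, and $0<\ep<\chi<1$. On this interval $\ep^2\|W\|_{C^2}\le c\chi\ep$, with $c$ independent of $\ep$ and $\chi$. Since $1+\mathcal L=\frac pk\tr\mathfrak r[\,\cdot\,]$, the expansion of $G$ yields
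\[
G(\mathfrak r[s])-(s+s_\tau)\ge\ep^2(\omega-c\chi-c\ep).
\]
Also $s+s_\tau=1+O(\ep)$ and $\mathfrak r[s]=I+O(\ep)$. Fix $\chi$ with $c\chi<\omega/2$. Then \eqref{sub} holds for small $\ep$. As $\ep\to0$ we have $\tau_2\to\infty$, and therefore
\[
s(\tau_2,\cdot)=1+\ep\,(\chi w_\infty+o(1))>1.
\]

These strict inequalities survive if $s$ is multiplied by a constant slightly smaller than $1$. The resulting family starts in the interior of $K_1$, and it ends around a ball of radius $r_2>\Theta_1(t_2)$, where $t_2$ corresponds to $\tau_2$. Since $t_2+\Theta_1(t_2)^{1-p}/(p-1)=T_1$, the lemma follows.
\end{proof}

We shall use the following observation twice. The level sets $\{\Psi=t\}$ of a function with $D\Psi\ne0$ have normal velocity $1/|D\Psi|$, and being fast or slow is an open condition on $(D\Psi,D^2\Psi)$. On a set where $\theta|w|^2$ is bounded, the first and second derivatives of $\theta|w|^2$ are $O(\sqrt\theta)$ as $\theta\to0$. So, on such a set, a barrier which is independent of $w$ and whose other variables range over a compact set remains fast, or slow, after $\pm\theta|w|^2$ is added.

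\begin{lem}\label{early}
There are $t_*<T_1$ and $\Lambda>0$ such that $T^*<t_*$ whenever $M_0$ is global and $\Om_0$ contains a translate of $E_0\times\bar B_\Lambda\subset\R^{k+1}\times\R^{n-k}$.
\end{lem}

\begin{proof}
Let $E'_t$, $0\le t\le t'$, be any slowly expanding family. We claim that, given $\gamma,\Lambda'>0$, there is $\Lambda$ such that for every global solution and every $t_0\ge0$
\begin{equation}\label{loc}
E'_0\times\bar B_\Lambda\subset\Om_{t_0}\quad\Longrightarrow\quad E'_{t'}\times\bar B_{\Lambda'}\subset\Om_{t_0+t'+\gamma}.
\end{equation}

We may assume $\gamma$ so small that the family extends, still slowly expanding, to $[0,t'+\gamma]$. Define $\psi$ on $E'_{t'+\gamma}\setminus\operatorname{int}E'_0$ by $\psi=t$ on $\partial E'_t$, and put $\Psi(y',w)=\psi(y')+\theta|w|^2$. For small $\theta$ the level sets $\{\Psi=t\}$, $t\le t'+\gamma$, are slow, and $\theta\Lambda'^2\le\gamma$. Let $\Lambda^2=(t'+\gamma)/\theta$. The part of the compact set $\{\Psi\le t\}$ on which $y'\in\partial E'_0$ lies in $\Om_{t_0}$. Hence there can be no first contact, and $\{\Psi\le t\}\subset\Om_{t_0+t}$ for $t\le t'+\gamma$. This proves \eqref{loc}.

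Apply \eqref{loc} first to the family $E_t$, and then to balls whose radius grows from $r_2$ to a large value $r_3$ according to $\dot r=(1-\gamma)r^p$. For suitable $\Lambda$ the solution encloses a ball of radius $r_3$ in $\R^{n+1}$ by the time
\[
t_2+\frac{r_2^{1-p}}{(1-\gamma)(p-1)}+2\gamma.
\]
Choosing $\gamma$ small and $r_3$ large, we conclude by \eqref{ball} and Lemma~\ref{cross}.
\end{proof}

\begin{lem}\label{disc}
If $M_0$ is global and $\bar\Om_{t_1}$ contains a disc $\{|y|\le\varrho,\ z=z_0\}$, then $T^*\le t_1+c_1\varrho^{1-p}$, where $c_1=c_1(n,p,F)$.
\end{lem}

\begin{proof}
By scaling and translation we may assume $\varrho=1$ and $z_0=0$. The graph of $-(1-|y|^2)^{-1}$ over the unit disc has bounded principal curvatures. It is therefore slow when translated upward at a small speed $c=c(n,p,F)$. The sets
\[
D_t=\bigl\{|y|<1,\ 0\le z\le c(t-t_1)-(1-|y|^2)^{-1}\bigr\}
\]
are compact and initially empty, and their flat sides lie in $\bar\Om_{t_1}$. Hence $D_t\subset\Om_t$ for $t>t_1$. At $t=t_1+3/c$ the set $D_t$ contains a ball of radius $\frac12$, and \eqref{ball} applies.
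\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Write $y=(y',y'')\in\R^{k+1}\times\R^{n-k-1}$, where $y''$ is absent if $k=n-1$. For large $L$ let
\[
C_L=\bigl\{(y',y'',z):\ y'\in K_{z/L},\ |y''|\le\Lambda,\ |z|\le L\bigr\}.
\]
This set is convex, because the support function of $K_\zeta$ is affine in $\zeta$. It is invariant under $(y',y'',z)\mapsto(Oy',y'',-z)$. Smoothing its support function \cite[Section 3.4]{Sn} and adding a small ball, we obtain a smooth, strictly convex domain $\Om_0\supset C_L$ with the same symmetry, contained in the $1/L$-neighbourhood of $C_L$. Assume that $M_0=\partial\Om_0$ is global. We derive a contradiction for large $L$; all constants below are independent of $L$.

For large $L$ we have $E_0\subset K_{z/L}$ when $L-2\Lambda\le z\le L$. So Lemma~\ref{early} gives
\[
T^*<t_*<T_1.
\]
Moreover $|y|<R_0=\Lambda+3$ on $\Om_0$. Hence the half-spaces $\{\spd ye>s\}$, $s\ge R_0$, are reflecting. Arguing as in \eqref{bis} and using the symmetry, we obtain \eqref{sym} for every $b_0\ge2R_0$.

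We next construct an outer barrier for the middle of the rod. Choose $a_0>1$ and $0<c_0<1$ so close to $1$ that the function
\[
\psi_0(a)=c_0\,\frac{a_0^{1-p}-a^{1-p}}{p-1}
\]
satisfies $t_*<\psi_0(\infty)<T_1$. Choose $0<\eta\le1$ with $1+\eta^2\Lambda^2<a_0^2$, and put
\[
a(y)=\bigl(|y'|^2+\eta^2|y''|^2\bigr)^{1/2}.
\]
Then $|Da|\le1$. The level sets of $a$ in $\R^{n+1}$ are convex, and $k$ of their principal curvatures equal $1/(a|Da|)\ge1/a$. Thus $F^{-p}\le a^p$ on them. The level sets of $\psi_0(a(y))$ have normal velocity at least $a^p/c_0$, so they are fast.

Now fix the remaining constants in the following order.
\begin{enumerate}
\item Choose $t_{**}\in(t_*,\psi_0(\infty))$, and $b_0\ge2R_0$ such that $\psi_0(a(y))<t_{**}$ implies $|y|<b_0$.
\item Let $\ell,\delta$ be given by Lemma~\ref{neck}, and choose $R_1>b_0$ with $c_1(R_1-b_0)^{1-p}<\delta$.
\item Choose $\theta>0$ so small that $\theta\ell^2<t_{**}-t_*$ and that the level sets of
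\[
\Psi=\psi_0(a(y))-\theta z^2
\]
are fast in $\{a\ge a_0,\ |y|\le R_1,\ \theta z^2\le T_1\}$.
\item Take $L$ so large that $a<a_0$ on $\bar\Om_0\cap\{\theta z^2\le T_1\}$.
\end{enumerate}

Let $t_1<T^*$ be the first time at which $\max_{\bar\Om_t}|y|=R_1$. We claim that $\Psi<t$ on $\bar\Om_t$ for $0\le t\le t_1$. For $t=0$ this follows from (4) and from $\psi_0<T_1$. At a point of first contact we would have $\Psi=t>0$, hence $a>a_0$ and $\theta z^2<T_1$, and also $|y|\le R_1$. This is excluded by (3).

On $\bar\Om_{t_1}\cap\{|z|\le\ell\}$ we therefore have $\psi_0(a)<t_*+\theta\ell^2<t_{**}$, and so $|y|<b_0$. Lemma~\ref{neck} yields $T^*\ge t_1+\delta$. On the other hand, by \eqref{sym} the set $\bar\Om_{t_1}$ contains a disc of radius $R_1-b_0$. Lemma~\ref{disc} and (2) then give $T^*<t_1+\delta$, which is the desired contradiction.
\end{proof}

It remains to show that the examples fail to be global because of a singularity, and not because of a self-intersection.

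\begin{lem}
In the examples of Theorems~\ref{C} and~\ref{D} the classical solution is embedded and bounded on its maximal interval of existence. If $F$ is concave, then $\inf F=0$ on this interval.
\end{lem}

\begin{proof}
Let $[0,T_0)$ be the maximal interval on which the solution exists and is embedded. Since $T_0<T^*$, the solution is bounded there. Suppose that it extends smoothly to $T_0$. Then $M_{T_0}$ has a double point $x$. The map $(t,\xi)\mapsto x(t,\xi)$ is a local diffeomorphism which is injective for $t<T_0$, so the two normals at $x$ are opposite.

In the convex case $x\notin\bar\Om_0$. Hence there is an open set of unit vectors $e$ with $\spd xe>\sup_{\Om_0}\spd\cdot e$. By Lemma~\ref{refl} and the argument for Lemma~\ref{geo}\,(iii), both normals satisfy $\spd\nu e\ge0$ for all these $e$. This is impossible.

For \eqref{ex}, the Jacobi field $\nu^1$ is initially positive on the half where $y^1>0$, and by symmetry it vanishes on the boundary of this half. It stays positive by the strong maximum principle. By rotational symmetry the profile curve remains a graph over the $z$-axis, so again there is no double point.

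Thus $T_0$ is the maximal time of existence, and the last assertion follows from Lemma~\ref{ext}.
\end{proof}

\end{document}
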